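\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Polynomial Markov Processes\\ Moment Determinacy and Decidability of Stochastic Bisimilarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that stochastic bisimilarity is decidable for polynomial Markov processes. These are processes on subsets of $\R^d$ whose rates and jumps are polynomials in the state and in Gaussian or uniform noise, with polynomial observations and, optionally, a polynomial flow between jumps. The algorithm computes a polynomial map whose fibres are exactly the bisimilarity classes. The class includes nonlinear state-space models with Gaussian noise, piecewise deterministic processes, and Petri nets with mass-action rates. The proof rests on a determinacy theorem: two polynomial images of a Gaussian vector with the same moments have the same law, although such laws need not be determined by their moments among all measures. A computable number of moments suffices. It follows that Continuous Markovian Logic characterizes bisimilarity of polynomial jump processes at a computable modal depth. Trace equivalence is undecidable for the same class.
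\end{abstract}

\section*{Introduction}

Models of chemical, physical and engineered systems usually have infinitely many states, nonlinear dynamics and continuous noise. To replace such a model by a smaller one, or to compare two designs, one has to answer the question \emph{``do these two states behave in the same way?''} The accepted meaning of the question is bisimilarity. It was introduced for discrete probabilistic systems by Larsen and Skou \cite{LS} and extended to continuous state spaces in \cite{DEP,DP}.

The logical theory of this equivalence is well developed. Mardare, Cardelli and Larsen \cite{MCL} axiomatized Continuous Markovian Logic (CML), which characterizes bisimilarity of continuous Markov processes over analytic spaces. They name the algorithmic comparison of behaviours as one of the central problems of the subject. On that problem much less is known. Bisimilarity is decidable for finite chains \cite{DHS} and for some discrete infinite-state classes, such as probabilistic pushdown automata and basic parallel processes \cite{BKS,FJKW}. On continuous spaces there is a geometric theory for linear Gaussian systems \cite{PMSD}. For reaction networks one can compute the equivalences that come from partitions of the species \cite{CPT}. We know of no decision procedure for a general class of nonlinear processes with continuous noise. The nondeterministic analogue is discouraging, since bisimilarity is already undecidable for labelled Petri nets \cite{Jan}.

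We give such a procedure. A typical input is a model
\[
x_{n+1}=F(x_n,\xi_n),\qquad \text{observed through } o(x_n),
\]
where $F$ and $o$ are arbitrary polynomial maps with rational coefficients and the $\xi_n$ are independent Gaussian vectors. We also allow labels, state-dependent rates, uniform noise and flows. The output is a polynomial map $G$ such that
\[
x\text{ and }y\text{ are bisimilar}\quad\text{iff}\quad G(x)=G(y).
\]

The starting point is the observation that the transition operators of such a process send polynomials to polynomials. One can therefore try to run partition refinement on polynomial invariants, and to obtain termination from Hilbert's basis theorem. This method is known for deterministic polynomial systems \cite{NY,BDSW,Bor}. Continuous noise creates two obstacles.

The first is that polynomial invariants only see moments, whereas bisimulation compares measures. Gaussian polynomials are a classical source of laws that are \emph{not} determined by their moments: the cube of a normal variable is an example \cite{Berg,Slud}. Invariants of high degree arise in the refinement even if the noise is additive, so such laws cannot be avoided. We prove that they are nevertheless determined by their moments \emph{among the laws of the same kind}. The second obstacle is that a single refinement step involves infinitely many moments. Hilbert's theorem says that finitely many suffice, but not how many. We show how to compute a sufficient number.

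\bigskip
Our contributions are the following.
\begin{itemize}
\item Stochastic bisimilarity of polynomial Markov processes is the kernel of a computable polynomial map, and hence decidable (Theorem \ref{main}). In particular it is decidable for labelled Petri nets with mass-action rates.
\item A signed combination of polynomial images of Gaussian and uniform noise is zero as soon as all its moments vanish (Theorem \ref{determinacy}). We do not know of an earlier proof, even for the difference of the laws of two Gaussian polynomials.
\item In any polynomial family of such measures, a computable number of moments decides which members are zero (Theorem \ref{effective}).
\item For a polynomial jump process, the CML formulas up to a computable modal depth characterize bisimilarity (Theorem \ref{depth}).
\item No decision procedure for bisimilarity on this class is primitive recursive, and trace equivalence is undecidable (Theorems \ref{hard} and \ref{trace}).
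\end{itemize}

\noindent\textbf{Structure of the paper.} After the preliminaries, Section \ref{processes} defines polynomial Markov processes. Section \ref{measures} derives a differential equation for their one-step measures. Sections \ref{moments} and \ref{finite} prove the determinacy theorem and its effective form. Section \ref{deciding} presents the decision procedure and its consequences for CML. Section \ref{limits} contains the negative results. The last section discusses related work and open problems.

\section*{Preliminary definitions and notations}

We fix notation and state the published results on which the proofs depend.

\subsection*{Measures and noise}

We write $G_*\nu$ for the image of a measure $\nu$ under a map $G$. For $G=(g_1,\dots,g_k)$ and $\beta\in\N^k$, put $G^\beta=g_1^{\beta_1}\cdots g_k^{\beta_k}$ and $|\beta|=\sum_j\beta_j$. The \emph{moments} of a signed measure $\nu$ on $\R^k$ are the numbers $\int u^\beta d\nu(u)$, and $|\beta|$ is the \emph{order} of the moment.

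The \emph{noise} is a vector $\xi=(\xi',\xi'')$ of $\ell=m'+m$ independent variables. The $m'$ coordinates of $\xi'$ are uniform on $[0,1]$, and the $m$ coordinates of $\xi''$ are standard Gaussian. Its law is $\gamma$, and $\E$ is integration against $\gamma$. The moments of $\gamma$ are rational, so $\E$ defines a linear map $\K[\xi]\to\K$ for every field $\K$ of characteristic zero.

Put $(\sigma_j,\rho_j)=(1,-\xi_j)$ for a Gaussian coordinate and $(\sigma_j,\rho_j)=(\xi_j(1-\xi_j),1-2\xi_j)$ for a uniform one. Integration by parts gives
\begin{equation}\label{stein}
\E[\sigma_j\,\partial_jg+\rho_j\,g]=0 .
\end{equation}
This holds for every $g\in\K[\xi]$, and for every smooth real function $g$ all of whose derivatives have polynomial growth.

The following is a consequence of Lusin's separation theorem \cite[Theorem 14.7]{Kec}.

\begin{thm}[Lusin, Blackwell]\label{lusin}
Let $M\subseteq\R^d$ be a Borel set. If $G:M\to\R^k$ is Borel and a Borel set $C\subseteq M$ is a union of fibres of $G$, then $C=G^{-1}(B)$ for some Borel set $B$. Two countably generated $\sigma$-algebras of Borel subsets of $M$ with the same atoms are equal.
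\end{thm}

\subsection*{Ideals and differential operators}

Every ascending chain of ideals in $\Q[z_1,\dots,z_l]$ is eventually constant. Ideal membership is decidable, and the minimal primes over an ideal can be computed \cite{GTZ}.

The Weyl algebra $A_n(\K)$ consists of the differential operators in $n$ variables with polynomial coefficients. We need only the following properties of holonomic right modules \cite{Ber,Cou}.

\begin{thm}[Bernstein]\label{bernstein}
Let $\K$ have characteristic zero.
\begin{enumerate}
\item For $0\ne Q\in A_1(\K)$, the module $A_1(\K)/QA_1(\K)$ is holonomic. Holonomicity is preserved by external products, finite direct sums and twists by automorphisms.
\item If $H$ is holonomic over $A_{\ell+1}(\K)$, then $H/\sum_{j\le\ell}H\partial_j$ is holonomic over the Weyl algebra of the last variable.
\item Every element of a holonomic $A_1(\K)$-module is annihilated by a nonzero operator.
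\end{enumerate}
\end{thm}

\subsection*{Asymptotic expansions}

Parametric integrals of globally subanalytic functions are polynomials in globally subanalytic functions and their logarithms \cite{CLR,CM}. Globally subanalytic germs in one variable are convergent Puiseux series \cite{vdD}. Together these facts give the next statement.

\begin{thm}[Comte--Lion--Rolin]\label{clr}
Let $B\subseteq\R^\ell$ be a compact box and $X\subseteq(0,1)\times B$ a semialgebraic set with fibres $X_\e\subseteq B$. If $\psi$ is analytic near $B$, there are integers $p,n\ge1$ and convergent power series $h_0,\dots,h_n$ such that, for all small $\e>0$,
\[
\int_{X_\e}\psi=\e^{-n}\sum_{l=0}^n h_l(\e^{1/p})(\log\e)^l .
\]
\end{thm}

\begin{thm}[Hukuhara--Turrittin; {\cite[\S19]{Was}}]\label{turrittin}
A linear system $Y'=B(u)Y$ with rational coefficients has, for large real $u$, a fundamental matrix $H(u)e^{\Delta(u)}$. Here $H$ and $H^{-1}$ have polynomial growth, and $\Delta$ is diagonal with entries polynomial in $u^{1/p}$ for some integer $p\ge1$. Consequently, every nonzero solution satisfies
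\[
\log\|Y(u)\|=-Q(u)+O(\log u)
\]
for a real polynomial $Q$ in $u^{1/p}$.
\end{thm}

\section{Polynomial Markov processes}\label{processes}

In a continuous Markov kernel, as defined in \cite{MCL}, $\theta(a)(x)$ is a finite measure for every label $a$ and state $x$. The number $\theta(a)(x)(C)$ is the rate of the $a$-transitions from $x$ into $C$. We consider kernels that have a finite polynomial description.

\begin{defi}[Polynomial system]
A \emph{polynomial system} in the variables $x=(x_1,\dots,x_d)$ consists of
\begin{itemize}
\item a finite set $\A$ of labels and, for each $a\in\A$, a finite list of \emph{rules} $(W,F)$, where $W\in\Q[x,\xi]$ is the rate and $F\in\Q[x,\xi]^d$ is the update;
\item a finite list of \emph{observables} in $\Q[x]$;
\item a vector field $V\in\Q[x]^d$, with flow $\Phi_s$.
\end{itemize}
Its transition function is
\[
\theta(a)(x)(C)=\sum_{(W,F)\text{ rule of }a}\E\big[W(x,\xi)\,1_C(F(x,\xi))\big].
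\]
A Borel set $M\subseteq\R^d$ is a \emph{state space} if, for every $x\in M$, each $\theta(a)(x)$ is a nonnegative measure concentrated on $M$, and $\Phi_s(x)$ is defined and belongs to $M$ for all $s\ge0$. A system together with a state space and a state is a \emph{polynomial Markov process}.
\end{defi}

Our algorithm will read only the polynomials. Its answer is valid for every state space.

\begin{defi}[Stochastic bisimulation]
An equivalence relation $\mathfrak R$ on a state space $M$ is a \emph{bisimulation} if, for all $(x,y)\in\mathfrak R$,
\begin{enumerate}
\item $\theta(a)(x)(C)=\theta(a)(y)(C)$ for every $a\in\A$ and every Borel union $C$ of $\mathfrak R$-classes;
\item $o(x)=o(y)$ for every observable $o$;
\item $(\Phi_s(x),\Phi_s(y))\in\mathfrak R$ for every $s\ge0$.
\end{enumerate}
States are \emph{bisimilar}, written $x\sim y$, if some bisimulation relates them.
\end{defi}

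When $V=0$ and there are no observables, this is the stochastic bisimulation of \cite{MCL}. The third clause is the usual one for piecewise deterministic processes; compare \cite{SS}.

\begin{exa}\label{examples}
The definition covers several standard models.
\begin{enumerate}
\item A single rule $(1,F)$ gives the discrete-time model $x_{n+1}=F(x_n,\xi_n)$.
\item Consider a labelled Petri net, or reaction network, on $M=\N^d$. A transition with input vector $r$, output vector $r'$ and mass-action constant $\kappa$ is the rule
\[
W=\kappa\prod_i x_i(x_i-1)\cdots(x_i-r_i+1),\qquad F=x-r+r'.
\]
Its rate vanishes on $\N^d$ when the transition is disabled.
\item With $V\ne0$ we obtain polynomial stochastic hybrid systems without diffusion term; compare \cite{Hes}.
\end{enumerate}
\end{exa}

Finitely many control modes can be stored in one more coordinate, with the mode-dependent polynomials combined by Lagrange interpolation. In particular, the disjoint union of two systems with the same labels and corresponding observables is a polynomial system. Thus comparing two systems reduces to comparing two states of one system. Unknown parameters can be stored in coordinates that never change.

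Two families of operators act on $\Q[x]$:
\[
T_ah(x)=\int h\,d\theta(a)(x)=\sum_{(W,F)\text{ rule of }a}\E\big[W(x,\xi)\,h(F(x,\xi))\big],\qquad
\partial_Vh=V\cdot\nabla h .
\]
Both are computable.

\section{Polynomial measures}\label{measures}

The measures that have to be compared in a bisimulation test are of the following form.

\begin{defi}[Polynomial measure]
A \emph{polynomial measure} on $\R^k$ is a finite signed measure
\[
\nu=\sum_{i=1}^r (F_i)_*(W_i\gamma),\qquad F_i\in\R[\xi]^k,\quad W_i\in\R[\xi].
\]
\end{defi}

Polynomial measures have moments of every order. They are closed under linear combinations, multiplication by polynomials and images under polynomial maps.

The next lemma is a standard application of holonomicity. We use it over $\R$ in Section \ref{moments} and over function fields in Section \ref{finite}.

\begin{lem}\label{operator}
Let $\K$ have characteristic zero and let $f_1,\dots,f_r,W_1,\dots,W_r\in\K[\xi]$. There is a nonzero operator $P\in A_1(\K)$, in a new variable $u$, such that
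\[
\sum_{i=1}^r\E\big[W_i\cdot(Ph)(f_i)\big]=0\qquad\text{for all }h\in\K[u].
\]
If $\K=\R$, the identity also holds for all smooth compactly supported $h$. If $\K$ is a computable field, $P$ can be computed.
\end{lem}

\begin{proof}
Let $\mathcal D$ be the Weyl algebra in the variables $\xi,u$. It acts on $\K[\xi,u]$ and, when $\K=\R$, on the smooth functions with polynomially bounded derivatives. For $h$ in either space put $\Psi_i(h)=\E[h(\xi,f_i(\xi))]$.

Let $I_i\subseteq\mathcal D$ be the right ideal generated by
\[
u-f_i\qquad\text{and}\qquad \sigma_j\big(\partial_j+(\partial_jf_i)\partial_u\big)+\rho_j\quad(1\le j\le\ell).
\]
By \eqref{stein} and the chain rule, $\Psi_i(Qh)=0$ for all $Q\in I_i$ and all $h$.

The substitution $u\mapsto u-f_i$, $\partial_j\mapsto\partial_j+(\partial_jf_i)\partial_u$, which fixes $\xi$ and $\partial_u$, is an automorphism of $\mathcal D$. It carries the right ideal generated by $u$ and the operators $\sigma_j\partial_j+\rho_j$ onto $I_i$. By Theorem \ref{bernstein}(1), $\mathcal D/I_i$ is therefore holonomic. Apply parts (2) and (3) to the element $(W_1,\dots,W_r)$ of $\bigoplus_i\mathcal D/I_i$. We obtain $P\ne0$ with
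\begin{equation}\label{certificate}
W_iP\in I_i+\sum_{j\le\ell}\mathcal D\partial_j\qquad\text{for every }i.
\end{equation}
If $h$ depends only on $u$, then $\partial_jh=0$, so $\Psi_i(W_iPh)=0$. Summing over $i$ gives the identity.

Fix a degree bound for $P$ and for the cofactors in \eqref{certificate}. Then \eqref{certificate} is a homogeneous linear system over $\K$ in their coefficients. To compute $P$, increase the bound until the system has a solution with $P\ne0$.
\end{proof}

\section{Moment determinacy}\label{moments}

This section proves the analytic result on which the decision procedure depends.

\begin{thm}[Determinacy]\label{determinacy}
A polynomial measure whose moments all vanish is zero.
\end{thm}

For comparison, the function $e^{-u^{1/4}}\sin u^{1/4}$ on $(0,\infty)$ has all its moments equal to zero. Its tail decays slowly and oscillates. Polynomial measures can decay just as slowly, so we have to exclude oscillation. The difficulty is that the terms of a signed polynomial measure may cancel each other to very high order. We avoid analysing these cancellations. Instead we show that a suitable Laplace transform of the tail can only be singular on the real axis, and that vanishing moments remove its first real singularity.

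Until the proof of the theorem, fix a polynomial measure $\nu=\sum_i(F_i)_*(W_i\gamma)$ on $\R$ with every $F_i\ge0$. Define its tail and, for $\alpha>0$, its \emph{rate of decay} by
\[
t(u)=\nu((u,\infty)),\qquad
c(\alpha)=\sup\Big\{\kappa\ge0\ \Big|\ \int_0^\infty t(u)^2e^{2\kappa u^\alpha}du<\infty\Big\}.
\]
The function $t$ is bounded. Multiplying the integrand by a power of $u$ near infinity does not change the supremum.

\subsection*{The possible orders of decay}

\begin{lem}\label{gap}
There are integers $D,p\ge1$, with $D$ dividing $p$, such that
\begin{enumerate}
\item $c(1/D)>0$;
\item for every integer $j\ge1$, if $c(j/p)=\infty$ then $c((j+1)/p)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $K,D$ with $F_i\le K(1+|\xi''|^2)^D$ on the support of $\gamma$. Then $F_i>u$ forces $|\xi''|^2>(u/K)^{1/D}-1$. Hence $t(u)=O(e^{-\kappa u^{1/D}})$ for some $\kappa>0$.

(2) By Lemma \ref{operator}, the distribution $\nu=-t'$ satisfies a nonzero linear differential equation with polynomial coefficients. So $t$ satisfies one too, of some order $k\ge1$. Beyond the real zeros of the leading coefficient, $t$ is a classical analytic solution. If it vanishes for large $u$, then $c(\alpha)=\infty$ for all $\alpha$ and we are done.

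Otherwise $Y=(t,t',\dots,t^{(k-1)})$ is a nonzero solution of a system $Y'=B(u)Y$ with rational coefficients. Theorem \ref{turrittin} gives
\[
\log\|Y(u)\|=-Q(u)+O(\log u)
\]
with $Q$ a real polynomial in $u^{1/p}$. We may take $p$ to be a multiple of $D$.

We claim that
\begin{equation}\label{lower}
\|t\|_{L^2[u,u+1]}\ge u^{-O(1)}\|Y(u)\| .
\end{equation}
Choose $n\ge0$ with $\|B(u)\|\le u^n$ for large $u$, and put $h=\delta u^{-n}$ for a small constant $\delta>0$. On $[u,u+h]$ we have $\|Y\|=O(\|Y(u)\|)$ by Gronwall's inequality. On this interval, $t$ therefore differs from its Taylor polynomial of degree $k-1$ at $u$ by
\[
O\big(h^ku^n\|Y(u)\|\big)=O\big(\delta h^{k-1}\|Y(u)\|\big).
\]
All norms on polynomials of degree less than $k$ are equivalent. So the root mean square of the Taylor polynomial on the interval is at least a constant times $h^{k-1}\|Y(u)\|$. The constants do not depend on $\delta\le1$, and a small $\delta$ gives \eqref{lower}.

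If $c(j/p)=\infty$, then \eqref{lower} implies $Q(u)/u^{j/p}\to+\infty$. Hence $Q$ has degree at least $j+1$ in $u^{1/p}$ and a positive leading coefficient. Since $|t|\le\|Y\|$, it follows that $c((j+1)/p)>0$.
\end{proof}

\subsection*{Analytic continuation of the tail}

We first make Theorem \ref{clr} uniform in the integrand.

\begin{lem}\label{baire}
Let $B$ and $X$ be as in Theorem \ref{clr}, and let $\Omega\subseteq\C^\ell$ be a bounded open neighbourhood of $B$. There are constants $n,K$ with the following property. For every bounded holomorphic function $\psi$ on $\Omega$, the function $I_\psi(\e)=\int_{X_\e}\psi$ extends holomorphically from $(0,1/n)$ to
\[
S=\{\e\in\C\mid 0<|\e|<1/n,\ |\arg\e|<\pi\}.
\]
The extension is linear in $\psi$ and satisfies $|I_\psi(\e)|\le K|\e|^{-n-1}\sup_\Omega|\psi|$.
\end{lem}

\begin{proof}
Let $\mathcal H$ be the Banach space of bounded holomorphic functions on $\Omega$. Let $\mathcal H_n$ consist of those $\psi$ for which
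\[
I_\psi(\e)=\e^{-n}\sum_{l=0}^nh_l(\e^{1/n!})(\log\e)^l\qquad(0<\e<1/n)
\]
for some functions $h_l$ that are holomorphic, and bounded by $n$, on the disc $|\zeta|<n^{-1/n!}$.

Theorem \ref{clr}, applied to the real and imaginary parts of $\psi$, shows that every $\psi\in\mathcal H$ belongs to $\mathcal H_n$ for all large $n$. Each $\mathcal H_n$ is convex and symmetric. It is closed, by Montel's theorem and the continuity of $\psi\mapsto I_\psi(\e)$ for real $\e$. By Baire's theorem some $\mathcal H_n$ has an interior point, so it contains a ball centred at $0$.

The displayed formula gives the extension and the bound on that ball, and scaling gives them on $\mathcal H$. Linearity follows from the uniqueness of analytic continuation.
\end{proof}

\begin{lem}\label{halfplane}
Let $\alpha>0$ be rational and let $C>1$. There are $R>0$ and a function $f$, holomorphic near the half-plane $\Re w\ge R$, such that
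\begin{enumerate}
\item $t(w^{1/\alpha})-f(w)=O(e^{-(C-1)w})$ for real $w\ge R$;
\item $f(w)=O(e^{\eta|w|})$ on the half-plane, for every $\eta>0$.
\end{enumerate}
\end{lem}

\begin{proof}
For real $w>1$ define $f$ by truncating the Gaussian coordinates:
\[
f(w)=\sum_i\int_{\{F_i>w^{1/\alpha},\ |\xi''|^2\le2Cw\}}W_i\,d\gamma .
\]
The difference in (1) is at most
\[
e^{-(C-1)w}\sum_i\E\big[|W_i|\,e^{(1-1/C)|\xi''|^2/2}\big],
\]
and these expectations are finite. This proves (1).

The substitution $\xi''=\sqrt w\,v$ gives
\[
f(w)=\Big(\frac w{2\pi}\Big)^{m/2}\sum_i\int_{X^i_{1/w}}\psi^i_w,\qquad
\psi^i_w(\xi',v)=W_i(\xi',\sqrt w\,v)\,e^{-w(v_1^2+\dots+v_m^2)/2},
\]
where
\[
X^i_\e=\big\{(\xi',v)\in[0,1]^{m'}\times\R^m\ \big|\ |v|^2\le2C,\ F_i(\xi',\e^{-1/2}v)>\e^{-1/\alpha}\big\}.
\]
Because $\alpha$ is rational, these sets form a semialgebraic family. They lie in a fixed compact box $B$.

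Given $\eta>0$, choose a complex neighbourhood $\Omega$ of $B$ on which $(v_1^2+\dots+v_m^2)/2$ stays within $\eta/2$ of $[0,\infty)$. For $\Re w\ge0$ and $|w|\ge1$ we then have
\[
\sup_\Omega|\psi^i_w|\le O\big(|w|^{O(1)}e^{\eta|w|/2}\big).
\]
The map $w\mapsto\psi^i_w$ is holomorphic on $|\arg w|<\pi$, with values in the Banach space of bounded holomorphic functions on $\Omega$. Apply Lemma \ref{baire} with $\e=1/w$ and $\psi=\psi^i_w$. It shows that $f$ extends holomorphically to $|w|>R_\eta$, $|\arg w|<\pi$, for some $R_\eta$, and that $f(w)=O(e^{\eta|w|})$ when also $\Re w\ge0$.

The extensions obtained for different $\eta$ agree on their common domain, since they agree on a real ray. Any $R>R_1$ now satisfies (2).
\end{proof}

\subsection*{Vanishing moments improve the decay}

\begin{lem}\label{improve}
Suppose that $\int_0^\infty u^nt(u)\,du=0$ for all $n\in\N$. If $\alpha>0$ is rational and $c(\alpha)>0$, then $c(\alpha)=\infty$.
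\end{lem}

\begin{proof}
Write $\alpha=a/b$ with positive integers $a,b$, and suppose that $c=c(\alpha)$ is finite. By the Cauchy--Schwarz inequality,
\[
\Lambda(\lambda)=\int_0^\infty t(u)e^{\lambda u^\alpha}du
\]
converges absolutely and is holomorphic for $\Re\lambda<c$.

\textbf{Step 1: $\Lambda$ is regular at $c$.} For $|\lambda|<c$ we may integrate the exponential series term by term. Summing over the $b$-th roots of unity leaves only integer powers of $u$:
\[
\sum_{\omega^b=1}\Lambda(\omega\lambda)=b\sum_{n\ge0}\frac{\lambda^{bn}}{(bn)!}\int_0^\infty u^{an}t(u)\,du=0 .
\]
Thus $\Lambda(\lambda)=-\sum_{\omega\ne1}\Lambda(\omega\lambda)$. Since $\Re(\omega c)<c$ for $\omega\ne1$, the right-hand side is holomorphic on a disc centred at $c$. It continues $\Lambda$ to that disc.

\textbf{Step 2: continuation off the real axis.} Take $f$ and $R$ from Lemma \ref{halfplane} with $C=c+3$. Put
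\[
\tau(w)=\alpha^{-1}w^{1/\alpha-1}f(w),\qquad \Lambda_1(\lambda)=\int_R^\infty\tau(w)e^{\lambda w}dw .
\]
The change of variable $w=u^\alpha$ and Lemma \ref{halfplane}(1) show that $\Lambda-\Lambda_1$ is holomorphic for $\Re\lambda<c+2$. So $\Lambda_1$ is holomorphic for $\Re\lambda<c$ and on a disc centred at $c$.

Suppose that $\Re\lambda<0$ and $\pm\Im\lambda>0$. By Lemma \ref{halfplane}(2), we can turn the ray of integration through a right angle:
\[
\Lambda_1(\lambda)=\pm i\,e^{\lambda R}\int_0^\infty\tau(R\pm is)\,e^{\pm i\lambda s}ds .
\]
Again by Lemma \ref{halfplane}(2), the right-hand side is holomorphic on the whole half-plane $\pm\Im\lambda>0$. Together with Step 1, this continues $\Lambda_1$ to $\C\setminus[c+2\delta,\infty)$ for some $0<\delta<1$. The same formula gives
\begin{equation}\label{vertical}
\Lambda_1(\lambda)=O(1/|\Im\lambda|)\qquad\text{for }0\le\Re\lambda\le c+\delta,\ |\Im\lambda|\ge2 .
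\end{equation}

\textbf{Step 3: inversion.} For $\kappa\in\{0,c+\delta\}$ and real $w$, put
\[
g_{\kappa,S}(w)=\frac1{2\pi}\int_{-S}^S\Lambda_1(\kappa+is)\,e^{-(\kappa+is)w}ds .
\]
Let $S\to\infty$. By Plancherel's theorem, $g_{0,S}$ tends to $\tau1_{[R,\infty)}$ in $L^2(\R)$. By \eqref{vertical} and Plancherel's theorem, $e^{(c+\delta)w}g_{c+\delta,S}(w)$ also converges in $L^2(\R)$. By \eqref{vertical} and Cauchy's theorem, $g_{0,S}-g_{c+\delta,S}$ tends to $0$ pointwise. Hence
\[
e^{(c+\delta)w}\tau(w)\in L^2[R,\infty).
\]
With Lemma \ref{halfplane}(1), this gives $c(\alpha)\ge c+\delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{determinacy}]
First let $\nu$ be as above, with all $F_i\ge0$, and suppose that its moments vanish. By Fubini's theorem,
\[
\int_0^\infty u^nt(u)\,du=\frac1{n+1}\int u^{n+1}d\nu=0 .
\]
Start from $c(1/D)>0$ and apply Lemma \ref{improve} and Lemma \ref{gap}(2) alternately. After finitely many steps we have $c(1)>0$. Then $\int_0^\infty t(u)e^{\lambda u}du$ is holomorphic near the imaginary axis, and all its derivatives at $0$ vanish. So the Fourier transform of $t1_{[0,\infty)}$ is zero. By right continuity, $t=0$ on $[0,\infty)$. Thus $\nu$ is concentrated at $0$ and has total mass zero, so $\nu=0$.

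Next let $\nu$ be any polynomial measure on $\R$ with vanishing moments. The images of $\nu$ and of $u\nu$ under $u\mapsto u^2$ have vanishing moments and are of the form just treated. Both are therefore zero. For real $s$ we can write $e^{isu}=h_0(u^2)+u\,h_1(u^2)$ with $h_0,h_1$ bounded and continuous on $[0,\infty)$. Hence the Fourier transform of $\nu$ vanishes, and $\nu=0$.

Finally, let $\nu$ be a polynomial measure on $\R^k$ with vanishing moments. Its image under every linear form is zero by the previous case. Again its Fourier transform vanishes, and $\nu=0$.
\end{proof}

\section{Finitely many moments suffice}\label{finite}

We now let the measure depend on parameters $z=(z_1,\dots,z_l)$. Given $F_i\in\Q[z,\xi]^k$ and $W_i\in\Q[z,\xi]$, put
\[
\nu_z=\sum_{i=1}^r F_i(z,\cdot)_*\big(W_i(z,\cdot)\gamma\big),\qquad
\mu_\beta=\sum_{i=1}^r\E\big[W_iF_i^\beta\big]\in\Q[z].
\]
The moments of $\nu_z$ are the values $\mu_\beta(z)$.

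\begin{lem}\label{primetest}
Given these data and a prime ideal $\mathfrak p\subseteq\Q[z]$, it is decidable whether $\mu_\beta\in\mathfrak p$ for all $\beta$.
\end{lem}

\begin{proof}
Take new indeterminates $s_1,\dots,s_k$, and let $\K$ be the fraction field of $(\Q[z]/\mathfrak p)[s]$. This is a computable field of characteristic zero. Put $f_i=\sum_js_jF_{ij}\in\K[\xi]$ and
\[
m_n=\sum_i\E[W_if_i^n]=\sum_{|\beta|=n}\binom n\beta s^\beta\mu_\beta\ \in\K .
\]
We have to decide whether all $m_n$ are zero.

Compute the operator $P$ of Lemma \ref{operator}. A monomial $u^a\partial_u^b$ sends $u^n$ to $n(n-1)\cdots(n-b+1)u^{n+a-b}$, and falling factorials of different degrees are linearly independent. Hence
\[
Pu^n=\sum_{j\le e}c_j(n)u^{n+j}
\]
for an integer $e$ and finitely many polynomials $c_j\in\K[n]$, with $c_e\ne0$. For all $n$ large enough that the indices are nonnegative, we obtain the recurrence
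\[
c_e(n)\,m_{n+e}=-\sum_{j<e}c_j(n)\,m_{n+j}.
\]

The integer roots of $c_e$ can be bounded effectively. Clear denominators and reduce the coefficients modulo a Gr\"obner basis of $\mathfrak p$. The coefficient of some standard monomial in $z,s$ is then a nonzero polynomial in $\Q[n]$, and it vanishes at every integer root of $c_e$.

We can therefore compute $n_0$ such that, for every $n\ge n_0$, the recurrence holds and $c_e(n)\ne0$. Then all $m_n$ vanish iff those with $n<n_0+e$ vanish.
\end{proof}

\begin{thm}[Effective determinacy]\label{effective}
From the $F_i$ and $W_i$ one can compute an integer $N$ such that, for every $z\in\R^l$,
\[
\nu_z=0\quad\text{iff}\quad\mu_\beta(z)=0\text{ for all }|\beta|\le N .
\]
\end{thm}

\begin{proof}
For $N=0,1,2,\dots$, compute the minimal primes over the ideal generated by the $\mu_\beta$ with $|\beta|\le N$. Use Lemma \ref{primetest} to test whether each of these primes contains every $\mu_\beta$, and stop when they all do. The search ends, because for large $N$ the ideal itself contains every $\mu_\beta$.

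Let $N$ be the value found, and suppose that $\mu_\beta(z)=0$ for $|\beta|\le N$. Then $z$ is a zero of one of the minimal primes. So all moments of $\nu_z$ vanish, and $\nu_z=0$ by Theorem \ref{determinacy}. The converse is immediate.
\end{proof}

Taking the coefficients of two polynomial maps as the parameters gives a statement about Gaussian polynomials alone.

\begin{cor}
There is a computable function $N(m,k,D)$ with the following property. Let $\xi$ be a standard Gaussian vector in $\R^m$, and let $F,F':\R^m\to\R^k$ be real polynomial maps of degree at most $D$. If $F(\xi)$ and $F'(\xi)$ have the same moments up to order $N(m,k,D)$, then they have the same law.
\end{cor}

\section{Deciding stochastic bisimilarity}\label{deciding}

Fix a polynomial system. We construct increasing finite tuples $G_0,G_1,\dots$ of elements of $\Q[x]$. To each we attach the ideal
\[
J_n=\langle\,g(x)-g(y)\mid g\in G_n\,\rangle\subseteq\Q[x,y].
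\]

\subsection*{The construction}

The tuple $G_0$ consists of the constant $1$ and the observables.

Suppose that $G_n$ has been constructed. For each label $a$, the signed measures
\[
(G_n)_*\theta(a)(x)-(G_n)_*\theta(a)(y)
\]
form a family as in Section \ref{finite}, with parameters $z=(x,y)$. Their moments are $T_a(G_n^\beta)(x)-T_a(G_n^\beta)(y)$. By Theorem \ref{effective} we can compute $N_n$ such that, for all $a\in\A$ and $x,y\in\R^d$,
\begin{equation}\label{step}
(G_n)_*\theta(a)(x)=(G_n)_*\theta(a)(y)\quad\text{iff}\quad
T_a(G_n^\beta)(x)=T_a(G_n^\beta)(y)\text{ for all }|\beta|\le N_n .
\end{equation}
The tuple $G_{n+1}$ consists of $G_n$ and the polynomials
\[
T_a(G_n^\beta)\quad(a\in\A,\ |\beta|\le N_n),\qquad \partial_Vg\quad(g\in G_n).
\]

The construction stops at the first index $n^*$ with $J_{n^*+1}=J_{n^*}$. Such an index exists because the ideals form an ascending chain, and it is recognized by ideal membership tests. The output is $G=G_{n^*}$.

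\begin{lem}\label{necessary}
Let $\mathfrak R$ be a bisimulation on a state space $M$. The polynomials that are constant on the $\mathfrak R$-classes form an algebra that is closed under every $T_a$ and under $\partial_V$. In particular, this algebra contains every $G_n$.
\end{lem}

\begin{proof}
Let $h$ be constant on the classes and let $(x,y)\in\mathfrak R$. For Borel $B\subseteq\R$, the set $M\cap h^{-1}(B)$ is a Borel union of classes. So $h_*\theta(a)(x)=h_*\theta(a)(y)$, and hence $T_ah(x)=T_ah(y)$.

Moreover $h(\Phi_s(x))=h(\Phi_s(y))$ for all $s\ge0$. Differentiating at $s=0$ gives $\partial_Vh(x)=\partial_Vh(y)$. The last claim follows by induction, since the observables are constant on the classes.
\end{proof}

\begin{lem}\label{sufficient}
On every state space $M$, the relation $\mathfrak R=\{(x,y)\in M^2\mid G(x)=G(y)\}$ is a bisimulation.
\end{lem}

\begin{proof}
Let $(x,y)\in\mathfrak R$. This pair is a zero of $J_{n^*}=J_{n^*+1}$, so all entries of $G_{n^*+1}$ agree at $x$ and $y$.

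\textbf{Transitions.} By \eqref{step}, $G_*\theta(a)(x)=G_*\theta(a)(y)$. By Theorem \ref{lusin}, a Borel union $C$ of $\mathfrak R$-classes has the form $M\cap G^{-1}(B)$ with $B$ Borel. Both $\theta(a)(x)$ and $\theta(a)(y)$ are concentrated on $M$, so they agree on $C$.

\textbf{Observables.} They are entries of $G$.

\textbf{Flow.} For every $g\in G$, the polynomial $\partial_Vg(x)-\partial_Vg(y)$ belongs to $J_{n^*}$. Therefore $Z(s)=G(\Phi_s(x))-G(\Phi_s(y))$ satisfies a linear equation $Z'=B(s)Z$ with continuous coefficients. Since $Z(0)=0$, we have $Z(s)=0$ for all $s\ge0$.
\end{proof}

The two lemmas give the main result.

\begin{thm}[Decidability]\label{main}
Given a polynomial system, one can compute a polynomial map $G\in\Q[x]^k$ such that, for every state space $M$ and all $x,y\in M$,
\[
x\sim y\quad\text{iff}\quad G(x)=G(y).
\]
In particular, stochastic bisimilarity is decidable for polynomial Markov processes whose initial states have rational or real algebraic coordinates.
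\end{thm}

The theorem also performs exact state space reduction: the quotient of $M$ by bisimilarity is identified with $G(M)$. If $M$ is semialgebraic, so is this quotient. More generally, quantifier elimination over the reals answers every first-order question about bisimilarity and semialgebraic sets of states defined over $\Q$. For example, one can compute the set of parameter values for which two parametric models are bisimilar.

\begin{cor}
Stochastic bisimilarity is decidable for labelled Petri nets with rational mass-action rates, whether or not they are bounded.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to Example \ref{examples}(2).
\end{proof}

\begin{rem}
Without noise, Sections \ref{measures}--\ref{finite} are not needed. If each label has at most $r$ rules, the difference of measures in \eqref{step} has at most $2r$ atoms. By polynomial interpolation one can take $N_n=2r-1$.
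\end{rem}

\subsection*{A finite-depth logical characterization}

Recall from \cite{MCL} that the formulas of CML are
\[
\phi::=\top\mid\neg\phi\mid\phi\wedge\phi\mid L^a_r\phi\mid M^a_r\phi\qquad(a\in\A,\ r\in\Q_{\ge0}).
\]
Here $L^a_r\phi$ and $M^a_r\phi$ hold at $x$ when the $\theta(a)(x)$-measure of the set of states satisfying $\phi$ is, respectively, at least $r$ and at most $r$. For general processes, distinguishing non-bisimilar states requires formulas of unbounded modal depth.

\begin{thm}[Finite depth]\label{depth}
Suppose that $V=0$ and that there are no observables. Two states $x,y\in M$ satisfy the same CML formulas of modal depth at most $n$ iff $G_n(x)=G_n(y)$. Consequently, the formulas of depth at most the computable number $n^*$ characterize bisimilarity on $M$.
\end{thm}

\begin{proof}
We use induction on $n$. For $n=0$, both conditions hold for all pairs of states.

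Let $\mathcal F_n$ be the countable field of Borel subsets of $M$ defined by formulas of depth at most $n$. By the inductive hypothesis and Theorem \ref{lusin}, $\mathcal F_n$ generates the same $\sigma$-algebra as $G_n$.

Two states agree on the formulas of depth at most $n+1$ iff, for every $a$, their $a$-measures agree on $\mathcal F_n$. Finite measures that agree on a field agree on the $\sigma$-algebra it generates. So the condition is equivalent to the left-hand side of \eqref{step} for all $a$, and hence to its right-hand side.

Agreement at depth $n+1$ includes agreement at depth $n$, so it also implies $G_n(x)=G_n(y)$. It is therefore equivalent to $G_{n+1}(x)=G_{n+1}(y)$. The last claim follows from Theorem \ref{main}.
\end{proof}

\section{The limits of decidability}\label{limits}

Some restriction to polynomials is necessary. If rates may test whether a coordinate is zero, the systems simulate two-counter machines and bisimilarity is undecidable. Within the polynomial class, high complexity is inherited from the deterministic case.

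\begin{thm}\label{hard}
Bisimilarity of polynomial Markov processes has no primitive recursive decision procedure, even without noise and flow.
\end{thm}

\begin{proof}
A polynomial automaton consists of an initial vector in $\Q^d$, a polynomial update $F_a$ for each letter $a$, and a polynomial output $o$. Deciding whether the output is zero after every word is not primitive recursive \cite{BDSW}.

Give each label $a$ the single rule $(1,F_a)$, and take $o$ as the observable. Having the same output after every word is a bisimulation. By Lemma \ref{necessary}, it contains every bisimulation. So the automaton is identically zero iff its initial state is bisimilar to a state of the trivial system whose observable is $0$.
\end{proof}

For finite chains, both bisimilarity and trace equivalence are decidable. For polynomial processes they separate. If the total rate is $1$ at every state, call two states \emph{trace equivalent} when they induce the same law on infinite sequences of labels.

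\begin{thm}\label{trace}
Trace equivalence is undecidable for polynomial Markov processes with total rate $1$, even without noise, flow and observables.
\end{thm}

\begin{proof}
Consider a two-counter machine with a finite set $\Delta$ of transitions. Each transition increments a counter, decrements a positive counter, or tests a counter for zero. It is undecidable whether the configuration $(q_f,0,0)$ is reachable from $(q_0,0,0)$ \cite{Min}.

Encode a counter value $n$ by the polynomial $e_n(x)=x(x-1)\cdots(x-n+1)$. Define
\[
(Ih)(x)=x\,h(x-1),\qquad (Dh)(x)=h(x+1)-h(x),\qquad (Zh)(x)=h(0).
\]
Then $Ie_n=e_{n+1}$, $De_n=ne_{n-1}$ for $n\ge1$, $De_0=0$, $Ze_0=e_0$, and $Ze_n=0$ for $n\ge1$. For $\delta\in\Delta$, let $O_\delta$ be the corresponding operator, acting on the variable $x_1$ or $x_2$ of the relevant counter. It follows that
\begin{equation}\label{run}
(O_{\delta_n}\cdots O_{\delta_1}1)(0,0)\ne0
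\end{equation}
iff the counter operations of $\delta_1,\dots,\delta_n$ can be executed from $(0,0)$ and end at $(0,0)$.

The process has states $(q,\varsigma,x_1,x_2,s)$. Here $q$ is a control state or a dead mode, $\varsigma=\pm1$, $x_i\in\N$, and $s\in\{1,\frac12,\frac14,\dots\}$ with $sx_i\le1$. Its labels are the elements of $\Delta$ and three symbols $+,-,\dagger$. Put $\kappa=1/(2|\Delta|+1)$.

A transition $\delta$ from $q$ to $q'$ is run backwards. It is enabled in mode $q'$, moves to mode $q$, and halves $s$. If it concerns counter $i$, its rules are as follows.
\begin{itemize}
\item For an increment, replace $x_i$ by $x_i-1$ at rate $\kappa sx_i$.
\item For a decrement, replace $x_i$ by $x_i+1$ at rate $\kappa s$, or reverse $\varsigma$ at rate $\kappa s$.
\item For a zero test, replace $x_i$ by $0$ at rate $\kappa s$.
\end{itemize}
In mode $q_0$, the label $\pm$ has rate $\kappa(1\pm\varsigma)/2$ and leads to the dead mode. The label $\dagger$ takes the rate needed to bring the total to $1$ and also leads to the dead mode. In that mode only $\dagger$ is enabled. All rates are nonnegative and the condition $sx_i\le1$ is preserved, so this is a polynomial process.

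Compare the states $(q_f,1,0,0,1)$ and $(q_f,-1,0,0,1)$. Their trace laws are obtained from each other by exchanging $+$ and $-$. Hence they are trace equivalent iff, from the first state, the prefixes $w{+}$ and $w{-}$ have the same probability for every $w\in\Delta^*$.

Let $w=\delta_n\cdots\delta_1$. Both probabilities are zero unless $\delta_1,\dots,\delta_n$ is a control path from $q_0$ to $q_f$. In that case their difference is $\kappa^{n+1}2^{-n(n-1)/2}$ times the number in \eqref{run}. So the two states are trace equivalent iff $(q_f,0,0)$ is unreachable.
\end{proof}

\section{Conclusions and related works}

We have shown that stochastic bisimilarity of polynomial Markov processes is an algebraic relation and that its equations can be computed. For jump processes, this makes the logical characterization of \cite{MCL} effective at a finite modal depth. It also decides when two such processes are at distance zero in any behavioural pseudometric whose kernel is bisimilarity. Recent algorithmic work on these distances, such as \cite{FKPB}, concerns finite chains.

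Several ingredients come from earlier work. Mislove, Ouaknine, Pavlovic and Worrell \cite{MOPW} describe bisimilarity by an algebra of bounded functions closed under the transition operators. Ascending chains of ideals were applied to polynomial vector fields by Novikov and Yakovenko \cite{NY}, to polynomial automata by Benedikt, Duff, Sharad and Worrell \cite{BDSW}, and to the minimization of differential equations by Boreale \cite{Bor}. Section \ref{deciding} combines these two ideas. Theorem \ref{trace} is related to the undecidability of register automata over polynomials with substitution \cite{BPS}.

Belkin and Sinha \cite{BS} used Hilbert's basis theorem to show that finitely many moments identify the members of a polynomial family of distributions. They assume that the distributions are determined by their moments. Theorem \ref{determinacy} supplies the determinacy that is needed here, and Theorem \ref{effective} computes the number of moments. The zero test by recurrences follows Zeilberger \cite{Zei}. Differential operators for Gaussian polynomials, as in Lemma \ref{operator}, are studied in \cite{AGG}. Batenkov and Binyamini \cite{BB} give explicit bounds for vanishing moments of polynomials on an interval. The contour rotation in Lemma \ref{improve} is the classical way of locating the singularities of a Laplace transform. The new step is Lemma \ref{halfplane}, which makes it applicable to the tail of an arbitrary polynomial measure.

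Three questions remain open. We have no explicit upper bound on $N(m,k,D)$ or on the running time of the algorithm. Polynomial diffusions, in which Brownian noise acts continuously in time, are not covered. Finally, the proof of Theorem \ref{trace} resets coordinates to zero, so it does not settle trace equivalence for mass-action Petri nets.

\begin{thebibliography}{99}\small

\bibitem{AGG} E.~Azmoodeh, D.~Gasbarra, R.~E.~Gaunt. On algebraic Stein operators for Gaussian polynomials. \emph{Bernoulli} 29, 2023.

\bibitem{BB} D.~Batenkov, G.~Binyamini. Uniform upper bounds for the cyclicity of the zero solution of the Abel differential equation. \emph{J. Differential Equations} 259, 2015.

\bibitem{BS} M.~Belkin, K.~Sinha. Polynomial learning of distribution families. \emph{FOCS}, 2010.

\bibitem{BDSW} M.~Benedikt, T.~Duff, A.~Sharad, J.~Worrell. Polynomial automata: zeroness and applications. \emph{LICS}, 2017.

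\bibitem{Berg} C.~Berg. The cube of a normal distribution is indeterminate. \emph{Ann. Probab.} 16, 1988.

\bibitem{Ber} I.~N.~Bernstein. The analytic continuation of generalized functions with respect to a parameter. \emph{Funct. Anal. Appl.} 6, 1972.

\bibitem{BPS} A.~Boiret, R.~Pi\'orkowski, J.~Schmude. Reducing transducer equivalence to register automata problems solved by ``Hilbert method''. \emph{FSTTCS}, 2018.

\bibitem{Bor} M.~Boreale. Algebra, coalgebra, and minimization in polynomial differential equations. \emph{Log. Methods Comput. Sci.} 15(1), 2019.

\bibitem{BKS} T.~Br\'azdil, A.~Ku\v{c}era, O.~Stra\v{z}ovsk\'y. Deciding probabilistic bisimilarity over infinite-state probabilistic systems. \emph{Acta Informatica} 45, 2008.

\bibitem{CPT} L.~Cardelli, I.~C.~Perez-Verona, M.~Tribastone, M.~Tschaikowski, A.~Vandin, T.~Waizmann. Exact maximal reduction of stochastic reaction networks by species lumping. \emph{Bioinformatics} 37, 2021.

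\bibitem{CM} R.~Cluckers, D.~J.~Miller. Stability under integration of sums of products of real globally subanalytic functions and their logarithms. \emph{Duke Math. J.} 156, 2011.

\bibitem{CLR} G.~Comte, J.-M.~Lion, J.-P.~Rolin. Nature log-analytique du volume des sous-analytiques. \emph{Illinois J. Math.} 44, 2000.

\bibitem{Cou} S.~C.~Coutinho. \emph{A Primer of Algebraic $D$-Modules}. Cambridge University Press, 1995.

\bibitem{DHS} S.~Derisavi, H.~Hermanns, W.~H.~Sanders. Optimal state-space lumping in Markov chains. \emph{Inform. Process. Lett.} 87, 2003.

\bibitem{DEP} J.~Desharnais, A.~Edalat, P.~Panangaden. Bisimulation for labelled Markov processes. \emph{Inform. and Comput.} 179, 2002.

\bibitem{DP} J.~Desharnais, P.~Panangaden. Continuous stochastic logic characterizes bisimulation of continuous-time Markov processes. \emph{J. Log. Algebr. Program.} 56, 2003.

\bibitem{vdD} L.~van den Dries. A generalization of the Tarski--Seidenberg theorem, and some nondefinability results. \emph{Bull. Amer. Math. Soc.} 15, 1986.

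\bibitem{FKPB} S.~Z.~Fatmi, S.~Kiefer, D.~Parker, F.~van Breugel. On the continuity of the probabilistic bisimilarity distance. arXiv:2606.27209, 2026.

\bibitem{FJKW} V.~Forejt, P.~Jan\v{c}ar, S.~Kiefer, J.~Worrell. Bisimilarity of probabilistic pushdown automata. \emph{FSTTCS}, 2012.

\bibitem{GTZ} P.~Gianni, B.~Trager, G.~Zacharias. Gr\"obner bases and primary decomposition of polynomial ideals. \emph{J. Symbolic Comput.} 6, 1988.

\bibitem{Hes} J.~P.~Hespanha. Polynomial stochastic hybrid systems. \emph{HSCC}, 2005.

\bibitem{Jan} P.~Jan\v{c}ar. Undecidability of bisimilarity for Petri nets and some related problems. \emph{Theoret. Comput. Sci.} 148, 1995.

\bibitem{Kec} A.~S.~Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{LS} K.~G.~Larsen, A.~Skou. Bisimulation through probabilistic testing. \emph{Inform. and Comput.} 94, 1991.

\bibitem{MCL} R.~Mardare, L.~Cardelli, K.~G.~Larsen. Continuous Markovian logics: axiomatization and quantified metatheory. \emph{Log. Methods Comput. Sci.} 8(4:19), 2012.

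\bibitem{Min} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{MOPW} M.~Mislove, J.~Ouaknine, D.~Pavlovic, J.~Worrell. Duality for labelled Markov processes. \emph{FoSSaCS}, 2004.

\bibitem{NY} D.~Novikov, S.~Yakovenko. Trajectories of polynomial vector fields and ascending chains of polynomial ideals. \emph{Ann. Inst. Fourier} 49, 1999.

\bibitem{PMSD} G.~Pola, C.~Manes, A.~J.~van der Schaft, M.~D.~Di Benedetto. Bisimulation equivalence of discrete-time stochastic linear control systems. \emph{IEEE Trans. Automat. Control} 63, 2018.

\bibitem{Slud} E.~V.~Slud. The moment problem for polynomial forms in normal random variables. \emph{Ann. Probab.} 21, 1993.

\bibitem{SS} S.~Strubbe, A.~van der Schaft. Bisimulation for communicating piecewise deterministic Markov processes (CPDPs). \emph{HSCC}, 2005.

\bibitem{Was} W.~Wasow. \emph{Asymptotic Expansions for Ordinary Differential Equations}. Interscience, 1965.

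\bibitem{Zei} D.~Zeilberger. A holonomic systems approach to special functions identities. \emph{J. Comput. Appl. Math.} 32, 1990.

\end{thebibliography}

\end{document}
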